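# Exact scaling laws for the relaxation time of finite fiber bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A suddenly loaded bundle of $N$ fibers with equal load sharing comes to rest, or collapses, after a random number $T$ of load redistributions. Earlier studies of $T$ rest on an averaged recursion or on simulation. We derive its limit laws for the random bundle itself. For loads within a distance of order $N^{-2/3}$ from the strength of the sample, $T/N^{1/3}$ converges, in distribution and with its mean, to a universal functional of Brownian motion with parabolic drift. The mean is obtained on both sides of the transition in terms of Airy functions. This proves the exponents $1/3$ and $2/3$ and the amplitude ratio $2$ found numerically by Roy, Kundu and Manna. At a larger relative distance $\delta$ below the strength, $T$ follows a Gumbel law centered at a multiple of $\delta^{-1/2}\ln(N\delta^{3/2})$. This corrects both the logarithm of the averaged theory and the pure power law inferred from simulations.

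## I. Introduction

Fiber bundles are among the few models of fracture in which the approach to failure can be followed in detail (for a review, see [1]). We study $N$ parallel fibers that share a load $N\sigma$ equally. Their thresholds $x_i>0$ are independent, with density $p(x)$ and distribution function $P(x)$. All overloaded fibers break in the same step, so the number of survivors obeys

$$N_{t+1}=\#\{i:\ x_i\ge N\sigma/N_t\},\qquad N_0=N. \tag{1}$$

The relaxation time $T\le N$ is the number of steps in which at least one fiber breaks. The bundle collapses precisely when $\sigma$ exceeds the strength of the sample,

$$\sigma_N=\max_x\ x\,\#\{i:\ x_i\ge x\}/N. \tag{2}$$

We call the load *supercritical* if $\sigma>\sigma_N$ and *subcritical* otherwise.

We assume throughout that the thresholds have a finite second moment, and that $x(1-P(x))$ attains its maximum $\sigma_c$ at a single point $x_c$, with negative second derivative. Near $x_c$ the density is taken to be twice continuously differentiable. We write $n_c=1-P(x_c)$.

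Pradhan and Hemmer [2] replaced the count in (1) by its average. For the uniform distribution, with $\varepsilon=|\sigma-\sigma_c|$, they obtained

$$T\approx\frac{\pi}{2\sqrt\varepsilon}\quad(\sigma>\sigma_c),\qquad T\approx\frac{\ln(8N\varepsilon)}{4\sqrt\varepsilon}\quad(\sigma<\sigma_c). \tag{3}$$

Roy, Kundu and Manna [3] measured the load from $\sigma_N$ instead. From simulations they conjectured that $\langle T\rangle/N^{1/3}$ is a function of $(\sigma-\sigma_N)N^{2/3}$, and they observed a jump by a factor $2$ at the transition. They found no factor $\ln N$, and proposed a pure inverse square root decay of the scaling function. Similar scaling has been reported for interdependent networks [4]. Rigorous step counts are known for bootstrap percolation [5] and for $k$-core pruning [6], at distances from the threshold that exceed its sample-to-sample fluctuations. We know of no earlier proof of the scaling form of [3], and no earlier expression for the scaling function.

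Several ingredients of our treatment are known. The strength $\sigma_N$ is asymptotically Gaussian [7], and near its maximum the load curve resembles Brownian motion minus a parabola [8]. The maximum of that process is described by Airy functions [8–11]. A time change of it describes critical epidemics [12]. The integral of the inverse distance to the maximum also arises, without drift, as the cost of searching for the maximum of a random walk [13]. The main difficulty here is that this integrand is singular. Steps that break very few fibers are invisible in the Brownian limit, and one must show that they do not dominate $T$.

Section II supplies this estimate and the resulting limit law. Sections III and IV treat supercritical and subcritical loads, first inside and then outside the critical window. Section V compares the results with earlier work.

## II. The random channel

### A. The scaled iteration

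Let $K(s)$ be the number of thresholds not smaller than $e^s$, and put $L(s)=s+\ln(K(s)/N)$. This function is left-continuous, rises with unit slope, and jumps down at each threshold. Its maximum is $\ln\sigma_N$. With $s_t=\ln(N\sigma/N_t)$, Eq. (1) is exactly

$$s_{t+1}=s_t+\ln\sigma-L(s_t),\qquad s_0=\ln\sigma. \tag{4}$$

The right-hand side is nondecreasing in $s_t$. A subcritical iteration therefore stops exactly at the first point where $L=\ln\sigma$.

The averaged counterpart of $L$ is $\ell(s)=s+\ln n(s)$, where $n(s)=1-P(e^s)$. For the uniform distribution $\ell(s)=-\ln4-(s+\ln2)^2+\cdots$. In general, with $s_c=\ln x_c$,

$$\ell(s)=\ln\sigma_c-a(s-s_c)^2+O(|s-s_c|^3),\qquad a=1+\frac{x_cp'(x_c)}{2p(x_c)}>0. \tag{5}$$

Thus $(a,n_c)=(1,\frac12)$ for the uniform distribution, and $(a,n_c)=(\frac52,e^{-1/5})$ for the Weibull distribution $P(x)=1-e^{-x^5}$.

We introduce scales for the time, the width and the height of the channel between $L$ and $\ln\sigma$:

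$$\theta=(Nn_c/a)^{1/3},\qquad w=\frac1{a\theta},\qquad h=\frac1{a\theta^2}. \tag{6}$$

They satisfy $aw^2=h$ and $w/h=Nn_ch=\theta$. The load is written as

$$\sigma=\sigma_Ne^{\pm\delta},\qquad \delta=h\lambda\ge0, \tag{7}$$

with the upper sign for supercritical loads. Put

$$s=s_c+wu,\qquad Z_N(u)=\frac{L(s)-L(s_c)}h,\qquad M_N=\max Z_N\ge0 .$$

Then (4) becomes

$$u_{t+1}=u_t+g(u_t)/\theta,\qquad g(u)=M_N\pm\lambda-Z_N(u). \tag{8}$$

Let $\tau_N$ be the first zero of the gap $g$, with $\tau_N=\infty$ for supercritical loads. Then $T$ is the number of iterates $u_t<\tau_N$. Each such step breaks a fiber, so that $s_{t+1}-s_t\ge1/N$, or

$$y_t\equiv g(u_t)\ge y_{\min}\equiv n_c/\theta\qquad(t<T). \tag{9}$$

Below, $c$ and $C$ denote positive constants independent of $N$, which may change from line to line, and $N$ is large.

### B. Size of the fluctuations

As a function of $s$, $K$ is a death process with rate $r(s)=-n'(s)/n(s)=1-\ell'(s)$ per fiber. Hence $X(s)=K(s)/(Nn(s))$ is a martingale. By (5),

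$$Z_N(u)=-u^2+O(|u|^3/\theta)+W_N(u),\qquad W_N(u)=\frac{\ln X(s)-\ln X(s_c)}h. \tag{10}$$

Fix a small closed interval $U$ centered at $s_c$ and lying to the right of $\ln\sigma_c$. Choose it so that on $U$ we have $\frac12\le r\le\frac32$ and $n\ge n_c/2$, and the deterministic error in (10) is at most $u^2/4$. We use the same letter for its image in the variable $u$, and write $I_R=U\cap[-R,R]$ for $R\ge1$.

Let $\Omega$ be the event that $\frac12\le X\le2$ on $U$ and $L\le L(s_c)-c_1$ outside $U$. For a small enough constant $c_1$,

$$\mathrm{Prob}(\Omega^c)=O(1/N). \tag{11}$$

To see this, fix a large $x_*$. For $x\le x_*$ the claim follows from the uniqueness of $x_c$ and the Dvoretzky–Kiefer–Wolfowitz inequality. For $x>x_*$ it suffices, by monotonicity of $K$, to bound $xK(\ln x)/N$ at the points $x=2^kx_*$. The means there are uniformly small. The variances are at most $x^2(1-P(x))/N$, and they sum to $O(1/N)$ because the second moment is finite. Chebyshev's inequality gives (11).

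The increment of $X$ across $I_R$ is the average of $N$ independent centered variables whose absolute moments are $O(wR)$. Since $w/N=n_ch^2$, the inequalities of Rosenthal and Doob give, for every $m\ge2$,

$$\Big\langle\big(\sup_{I_R}X-\inf_{I_R}X\big)^m\Big\rangle\le C_m(h\sqrt R)^m. \tag{12}$$

Applying this with $R,2R,4R,\dots$ and summing, we find for every $\xi>0$

$$\mathrm{Prob}\big(\Omega,\ |W_N(u)|>\xi\max(u^2,R^2)\text{ for some }u\in U\big)\le C_m(\xi R^{3/2})^{-m}. \tag{13}$$

Let $\Omega_R$ be the part of $\Omega$ on which

$$|Z_N(u)+u^2|\le\tfrac12\max(u^2,R^2)\qquad\text{for all }u\in U. \tag{14}$$

These events increase with $R$, and $\mathrm{Prob}(\Omega\setminus\Omega_R)\le C_mR^{-3m/2}$. On $\Omega_R$ the maximum $M_N$ is attained in $I_R$.

On a bounded interval of $u$, the martingale $X/h$ has jumps $O(1/\theta)$. Its variance per unit $u$ is $wrK/(Nnh)^2=rXn_c/n$, which tends to $1$. The martingale central limit theorem [14] and (14) now give

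$$(Z_N,M_N)\to(Z,M),\qquad Z(u)=W(u)-u^2,\qquad M=\max Z. \tag{15}$$

Here $W$ is standard two-sided Brownian motion. The convergence is in distribution, locally uniformly in $u$.

### C. Short steps

Let $y_{\min}\le\eta\le1$. We now bound the number of steps that start in $I_R$ and have $y_t\le\eta$. The load (7) depends on the entire sample, so the bound must hold for all loads at once.

The first part of the argument is deterministic. Suppose that $u_t$ and $u_{t+1}$ lie in $I_R$ and that $t+1<T$. Since $Z_N$ has slope $\theta$ and only downward jumps,

$$g(u)\le y_{t+1}+\theta(u_{t+1}-u)\qquad(u\le u_{t+1}).$$

Put $e_t=\min(y_t,\eta)$. If $y_{t+1}\le\eta$, we integrate over the last stretch of the step, of length $e_t/\theta$, and use (9):

$$\theta\int_{u_t}^{u_{t+1}}\frac{\mathbf 1\{g\le2\eta\}}{g+y_{\min}}\,du\ \ge\ \ln\Big(1+\frac{e_t}{2e_{t+1}}\Big)\ \ge\ \ln\frac32+\frac13\ln\frac{e_t}{e_{t+1}}. \tag{16}$$

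The second inequality is that between the arithmetic and geometric means. If instead $y_{t+1}>\eta$, then $e_t\le e_{t+1}$, and the left-hand side is still at least $\frac13\ln(e_t/e_{t+1})$.

When we sum over $t$, these logarithms telescope. Since $\ln\frac32>\frac13$, the number of short steps is at most

$$1+\ln\frac\eta{y_{\min}}+3\theta\int_{I_R\cap\{u<\tau_N\}}\frac{\mathbf 1\{g\le2\eta\}}{g+y_{\min}}\,du. \tag{17}$$

To estimate the integral we need the length of the set where the gap is small. Consider first a level $b$ at a fixed height above the value of $Z_N$ at the left end of $I_R$. Let $A(b,y)$ be the length of the part of $I_R$ on which $Z_N\ge b-y$, up to the first point of $I_R$ where $Z_N$ reaches $b$. We also stop if $X$ leaves $[\frac12,2]$, which changes nothing on $\Omega$.

Up to that point $Z_N$ makes jumps of size $j=-h^{-1}\ln(1-1/K)$ at the rate $\nu=wrK$. From (6) and $r=1+O(wR)$,

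$$j\le C_1/\theta,\qquad \nu j^2\ge c,\qquad \nu j\le2\theta,\qquad|\theta-\nu j|\le CR .$$

The process $\phi=Z_N-b+2y$ involves only increments of $L$ from the left end of $I_R$, so it is adapted to the death process. It stays below $2y$. The drift of $\max(\phi,0)^2$ equals

$$\begin{cases}\nu j^2+2(\theta-\nu j)\phi,&\phi\ge j,\\ \phi\,(2\theta-\nu\phi),&0<\phi<j,\\ 0,&\phi\le0.\end{cases}$$

Suppose $C_1/\theta\le y\le c_2/R$, with $c_2$ small. Then the drift is never negative, and it is at least $c/2$ where $\phi\ge y$. By optional stopping, the conditional mean of the part of $A(b,y)$ that remains after any point is at most $Cy^2$. Writing $A^2$ as twice an ordered double integral gives $\langle A^2\rangle\le2(Cy^2)^2$.

For $y>c_2/R$ we simply use $A\le2R\le CR^3y^2$. For $y_{\min}\le y<C_1/\theta$ we replace $y$ by $C_1/\theta$, at the cost of a constant. With $\|\cdot\|$ the root mean square, we have in all cases

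$$\|A(b,y)\mathbf 1_\Omega\|\le CR^3y^2\qquad(y\ge y_{\min}). \tag{18}$$

Now let $A^*(y)$ be the supremum, over all loads, of the length of $\{u\in I_R:\ u<\tau_N,\ g(u)\le y\}$. Take a grid of levels $b_k$ with spacing $y\le2$, starting from the value of $Z_N$ at the left end of $I_R$. Rounding the level $M_N\pm\lambda$ upward shows that $A^*(y)\le\max_kA(b_k,2y)$. On $\Omega_R$ at most $CR^2/y$ levels are needed. Bounding the squared maximum by the sum of squares, we get

$$\|A^*(y)\mathbf 1_{\Omega_R}\|\le CR^4y^{3/2}.$$

The integral in (17) is at most the sum of $2A^*(y)/y$ over the values $y=2\eta,\eta,\eta/2,\dots$ that are not below $y_{\min}$. Hence $S(R,\eta)$, the largest number of short steps produced by any load, satisfies

$$\|S(R,\eta)\mathbf 1_{\Omega_R}\|\le C\big(\theta R^4\sqrt\eta+\ln N\big). \tag{19}$$

### D. Passage to the limit

Steps far from the maximum are easier to count. Let $\delta\le c_1/2$, and for a subcritical load let $R^2\ge4\lambda$. On $\Omega_R$ we have $g\ge u^2/4$ in $U\setminus I_R$. At most $1+4\theta/(2^kR)$ steps therefore start in the part of $U$ between $2^kR$ and $2^{k+1}R$, and likewise for negative $u$. A step starting outside $U$ reduces $N_t$ at least by the factor $e^{-c_1/2}$. Thus

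$$\#\{t<T:\ u_t\notin I_R\}\le16\theta/R+C\ln N\qquad\text{on }\Omega_R. \tag{20}$$

Now let the scaled distance in (7) be a bounded sequence converging to some $\lambda\ge0$. It may depend on the sample. At most $1+2R\theta$ steps in $I_R$ have $y_t>1$, so (19) and (20) give $\|T\mathbf 1_{\Omega_R}\|\le C\theta R^4$ for all large $R$. By Hölder's inequality,

$$\big\langle(T/\theta)^{3/2}\,\mathbf 1_{\Omega_{2R}\setminus\Omega_R}\big\rangle\le C_mR^{6-3m/8}.$$

For $m=20$ this is summable over dyadic $R$. By (11) and $T\le N$, the event $\Omega^c$ contributes only $O(1)$ to $\langle T\rangle$. Hence $T/\theta$ is uniformly integrable.

We next locate the stopping point for a subcritical load. Let $\tau(\lambda)$ be the first point where $Z=M-\lambda$. For rational $u'<u''$, the difference

$$\max_{u\ge u''}Z-\max_{u\le u'}Z$$

has a density, since it is the Gaussian variable $Z(u'')-Z(u')$ plus an independent term. Almost surely none of these differences equals $0$ or $\lambda$. So $Z$ has a unique maximum point, and for $\lambda>0$ it exceeds $M-\lambda$ immediately after $\tau(\lambda)$. Together with (14), this gives $\tau_N\to\tau(\lambda)$ jointly with (15).

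Finally, let $\chi$ be continuous and nondecreasing, equal to $0$ below $\frac12$ and to $1$ above $1$. By (8),

$$\frac1\theta\sum_{t<T,\ u_t\in I_R}\chi(y_t/\eta)=\sum_{t<T,\ u_t\in I_R}(u_{t+1}-u_t)\,\frac{\chi(g(u_t)/\eta)}{g(u_t)} .$$

For fixed $R$ and $\eta$ this is a Riemann sum whose mesh tends to zero. By the monotonicity of (4), its first point lies within $g(-R)/\theta$ of $-R$. The function $\chi(y/\eta)/y$ is bounded and uniformly continuous, so by (15) the sum converges in distribution to the corresponding integral for $Z$.

By (19) and (20), the omitted part of $T/\theta$ tends to zero in probability when we let $N\to\infty$, then $\eta\to0$, and then $R\to\infty$. The limiting integrals increase to

$$J_+(\lambda)=\int_{-\infty}^{\infty}\frac{du}{M+\lambda-Z(u)},\qquad J_-(\lambda)=\int_{-\infty}^{\tau(\lambda)}\frac{du}{M-\lambda-Z(u)}. \tag{21}$$

These have finite means, by Fatou's lemma and the bound on $\langle T\rangle/\theta$. With uniform integrability we have proved that, for every $\lambda\ge0$,

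$$\boxed{\ \frac T\theta\to J_\pm(\lambda)\ \text{ in distribution},\qquad\frac{\langle T\rangle}\theta\to\Phi_\pm(\lambda)\equiv\langle J_\pm(\lambda)\rangle\in(0,\infty).\ } \tag{22}$$

Since $\theta\propto N^{1/3}$ and $h\propto N^{-2/3}$, this establishes the scaling form conjectured in [3]. The threshold distribution enters only through the two scale factors.

## III. Supercritical relaxation

### A. Inside the critical window

To evaluate the means in (22) we use a result of Groeneboom [9], in the form given in Theorem 2.1(ii) of [10]. With $\omega=4^{1/3}$, it states that for real $u$ and $y>0$

$$\mathrm{Prob}\Big(\max_{u'\ge u}Z(u')-Z(u)<y\Big)=\frac{e^{2u^3/3}}{2\pi i}\int_{-i\infty}^{i\infty}\frac{dz}{\mathrm{Ai}(z)^2}\int_0^{\omega y}e^{-2^{1/3}u(z+x)}\mathrm{Ai}(z+x)\,dx .$$

Differentiating in $y$, we obtain the density

$$\rho(u,y)=\frac{\omega\,e^{2u^3/3}}{2\pi i}\int e^{-2^{1/3}u\zeta}\,\frac{\mathrm{Ai}(\zeta)}{\mathrm{Ai}(\zeta-\omega y)^2}\,d\zeta. \tag{23}$$

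The contour may be any vertical line with $\mathrm{Re}\,\zeta\ge\omega y$. Indeed, the zeros of Ai are negative, and in vertical strips the integrand decays at least as fast as $\exp(-c|\mathrm{Im}\,\zeta|^{3/2})$.

For a given $u$, let $y$ and $y'$ be the amounts by which the maxima of $Z$ to the left and to the right of $u$ exceed $Z(u)$. They are independent, with densities $\rho(-u,y)$ and $\rho(u,y')$. The integrands in (21) depend only on $y$ and $y'$, so we need the symmetric kernel

$$H(y,y')=\int_{-\infty}^\infty\rho(-u,y)\,\rho(u,y')\,du .$$

The cubic exponentials cancel in this product. For $y\le y'$ we take both contours as $\zeta=\omega y'+z$, with $z$ imaginary. Parseval's formula and $\omega^2/2^{1/3}=2$ then give

$$H(y,y')=\frac1{\pi i}\int_{-i\infty}^{i\infty}\left[\frac{\mathrm{Ai}(z+\omega y')}{\mathrm{Ai}(z)\,\mathrm{Ai}(z+\omega y'-\omega y)}\right]^2dz. \tag{24}$$

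Since $M-Z(u)=\max(y,y')$, the supercritical scaling function is

$$\boxed{\ \Phi_+(\lambda)=2\int_0^\infty\frac{dx}{\lambda+x}\int_0^xH(y,x)\,dy.\ } \tag{25}$$

For large $\lambda$ we return to (21) and write

$$\sqrt\lambda\,\Phi_+(\lambda)=\int_{-\infty}^\infty\left\langle\frac1{1+v^2+[M-W(\sqrt\lambda\,v)]/\lambda}\right\rangle dv .$$

The fraction lies in $(0,1]$ and tends to $1/(1+v^2)$. For $\lambda\ge1$ its mean is at most $(1+v^2/2)^{-1}+e^{-|v|^3/8}$, by the Gaussian tail bound. Dominated convergence gives

$$\Phi_+(\lambda)\sim\pi/\sqrt\lambda\qquad(\lambda\to\infty). \tag{26}$$

### B. Outside the critical window

We now let $\lambda$ grow with $N$. We allow $\delta$ to be any function of $\sigma_N$ such that, for a deterministic sequence $\delta_0$,

$$\delta_0\le\delta\le C\delta_0,\qquad N^{-2/3}\ll\delta_0\ll(\ln N)^{-2}. \tag{27}$$

Put $\lambda_0=\delta_0/h$, and use (13) with $R=\lambda_0^{1/2}$ and $\xi=\lambda_0^{-1/2}$. Since $M_N$ is bounded in probability, with probability tending to one we have throughout $U$

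$$g(u)=u^2\pm\lambda+O\big(\lambda^{-1/2}(u^2+\lambda)+|u|^3/\theta\big). \tag{28}$$

Take the upper sign and fix a small $\Delta>0$. In the interval $|s-s_c|\le\Delta$ we have $g=(u^2+\lambda)(1+O(\Delta)+o(1))$. The step $g/\theta$ is a fraction $O(\Delta)+o(1)$ of $\sqrt{u^2+\lambda}$. Since $\sqrt\lambda/\theta=\sqrt{a\delta}$, each step increases $\arctan(u/\sqrt\lambda)$ by

$$\sqrt{a\delta}\,\big(1+O(\Delta)+o(1)\big).$$

By monotonicity, the iteration enters the interval within $O(\Delta^2+\delta)$ of its left end. The total increase is therefore $\pi+o(1)$.

Outside the interval the steps in $s$ are bounded below by a constant, so there are only $O(\ln N)=o(\delta^{-1/2})$ of them. Letting $\Delta\to0$, we obtain

$$T\sqrt{a\delta}\to\pi\qquad\text{in probability}. \tag{29}$$

For the uniform distribution this is the first formula in (3), with $\varepsilon$ measured from $\sigma_N$. With that change, the supercritical estimate of [2] holds for the random bundle down to the edge of the window.

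## IV. Subcritical relaxation

### A. Inside the critical window

In the notation of Sec. III A, the condition $u<\tau(\lambda)$ is equivalent to $y<y'-\lambda$. When it holds, the denominator in $J_-$ equals $x=y'-\lambda$. Hence

$$\boxed{\ \Phi_-(\lambda)=\int_0^\infty\frac{dx}x\int_0^xH(y,\lambda+x)\,dy.\ } \tag{30}$$

Comparison with (25) gives

$$\Phi_+(0)=2\,\Phi_-(0). \tag{31}$$

This is the amplitude ratio observed in [3]. It reflects the symmetry of $Z$: a bundle that just survives passes through the channel up to the maximum, while one that just fails passes through both halves.

To find the behavior at large $\lambda$, we write the integrand of $H(y,\lambda+x)$ as $e^{-\Gamma}/\mathrm{Ai}(z)^2$, with

$$\Gamma=-2\int_{\omega(\lambda+x-y)}^{\omega(\lambda+x)}\frac{\mathrm{Ai}'(z+\xi)}{\mathrm{Ai}(z+\xi)}\,d\xi .$$

For $\mathrm{Re}\,\zeta\ge1$ one has $\mathrm{Ai}'(\zeta)/\mathrm{Ai}(\zeta)=-\sqrt\zeta+O(1/|\zeta|)$ and $\mathrm{Re}\sqrt\zeta\ge\sqrt{\mathrm{Re}\,\zeta}$. Put $\Gamma_0=4y\sqrt{\lambda+x}$. For $0\le y\le x$ and large $\lambda$ it follows that

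$$\mathrm{Re}\,\Gamma\ge\Gamma_0/2,\qquad|\Gamma-\Gamma_0|\le C\lambda^{-1/2}y\,(1+|z|+y).$$

Moreover $\int_{-i\infty}^{i\infty}\mathrm{Ai}(z)^{-2}dz=2\pi i$, because the primitive $\pi\,\mathrm{Bi}/\mathrm{Ai}$ tends to $\pm\pi i$ at the two ends. Therefore

$$H(y,\lambda+x)=2e^{-\Gamma_0}+O\big(\lambda^{-1/2}y(1+y)e^{-\Gamma_0/2}\big).$$

Integrated over $0\le y\le x$, the error is $O(\lambda^{-1/2}\min\{x^2,(\lambda+x)^{-1}\})$. It contributes $O(\lambda^{-3/2}\ln\lambda)$ to (30). With $x=\lambda\xi$, the main term contributes

$$\frac1{2\sqrt\lambda}\int_0^\infty\frac{1-\exp(-4\lambda^{3/2}\xi\sqrt{1+\xi})}{\xi\sqrt{1+\xi}}\,d\xi .$$

Split this integral at a small $\xi_0$. Up to errors $O(\xi_0)+o(1)$, the two parts are $\ln(4\lambda^{3/2}\xi_0)+\gamma$ and $\ln(4/\xi_0)$, where $\gamma$ is Euler's constant. Thus

$$\Phi_-(\lambda)=\frac{\ln(16\lambda^{3/2})+\gamma+o(1)}{2\sqrt\lambda}\qquad(\lambda\to\infty). \tag{32}$$

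The subcritical scaling function therefore does not decay as a pure power.

### B. Outside the critical window

We finally determine the distribution of $T$ for subcritical loads in the range (27). The relaxation has two stages: a nearly deterministic approach to the stopping point, and the extinction of a branching process. Put

$$\kappa=2\sqrt{a\delta}=2\sqrt\lambda/\theta,\qquad\beta=\kappa+\lambda^{-1/2},\qquad\alpha=(\beta/\ln\lambda)^{1/2}.$$

By (27), $\beta\ln\lambda\to0$. Hence $\beta/\alpha\to0$ and $\alpha\ln\lambda\to0$. The estimates that follow hold with probability tending to one.

Let $v=-u/\sqrt\lambda$ and fix $V\ge2$. For $0\le v_t\le V$, Eqs. (8) and (28) give

$$v_{t+1}=v_t-\tfrac12\kappa\,\big[v_t^2-1+O(\beta)\big], \tag{33}$$

and the iteration stops at $v=1+O(\beta)$. By (20), it takes at most $32/(V\kappa)+C\ln N$ steps to reach $v\le V$. By monotonicity it arrives at $V-o(1)$.

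Let $t_1$ be the first time at which $v_t\le1+\alpha$. Until then, each step (33) increases $\ln[(v+1)/(v-1)]$ by $\kappa[1+O(\beta/(v_t-1))]$. Since $v_t-1$ shrinks at least by the factor $1-\kappa/2$ per step, the errors sum to $O(\beta/\alpha)=o(1)$. Letting $V\to\infty$ after $N\to\infty$, and using $\kappa\ln N\to0$, we find

$$\kappa t_1=\ln(2/\alpha)+o(1). \tag{34}$$

Let $B_t=N_t-N_{t+1}=N_t(1-e^{-hy_t})$ be the number of fibers broken in step $t$. At time $t_1$ the gap is $2\alpha\lambda(1+o(1))$, and so

$$B_{t_1}=2\alpha\lambda\theta\,(1+o(1)). \tag{35}$$

For the second stage we must remove the dependence of the load on the fibers that are about to break. Let $s_*$ correspond to $u=-\sqrt{\lambda_0}/2$. By (14), the maximum of $L$ lies to the right of $s_*$ with probability tending to one. We may therefore compute $\sigma_N$, and the load, from $\max_{s\ge s_*}L$. This involves only the thresholds above $e^{s_*}$.

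Condition on those thresholds and on the thresholds below $e^{s_t}$. This fixes $B_t$ and $s_{t+1}$. The remaining thresholds are independent, with the distribution $P$ restricted to the interval in between. Hence $B_{t+1}=K(s_t)-K(s_{t+1})$ is binomial, with $K(s_t)-K(s_*)$ trials and success probability

$$\pi_t=\frac{n(s_t)-n(s_{t+1})}{n(s_t)-n(s_*)} .$$

For $t\ge t_1$ the distance $s_*-s_t$ is of order $\kappa$, while $s_{t+1}-s_t=O(\alpha\kappa^2)$. Thus $\pi_t=O(\alpha\kappa)$. By (12), $|X(s_t)-X(s_*)|\le h\sqrt\lambda=O(\beta\kappa^2)$ simultaneously for all these $t$, and consequently

$$\frac{K(s_t)-K(s_*)}{n(s_t)-n(s_*)}=\frac{K(s_t)}{n(s_t)}\,\big(1+O(\beta\kappa)\big).$$

In this region $r=1-\kappa v+O(\kappa^2)=1-\kappa+O(\alpha\kappa)$. Also $K(s_t)(s_{t+1}-s_t)=B_t(1+O(\kappa^2))$. The conditional mean of $B_{t+1}$ is therefore $B_t(1-\kappa+O(\alpha\kappa))$. With $\mu_\pm=1-\kappa\pm C\alpha\kappa$, the binomial generating function gives, for all $0\le q\le\infty$,

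$$e^{-\mu_+B_t(1-e^{-q})}\le\big\langle e^{-qB_{t+1}}\big\rangle_t\le e^{-\mu_-B_t(1-e^{-q})}, \tag{36}$$

where $\langle\cdot\rangle_t$ is the conditional mean.

Whether (36) holds is known at step $t$. At its first failure we may continue $B_t$ as a Poisson branching process of mean $1-\kappa$. This alters the process with probability $o(1)$ and makes (36) valid for all $t\ge t_1$.

Now $T$ is the first time at which $B_t=0$. Iterating (36) shows that the conditional probability of $T\le t_1+k$ lies between the two values of $\exp(-q_kB_{t_1})$ obtained from

$$q_0=\infty,\qquad q_{k+1}=\mu(1-e^{-q_k}),\qquad\mu=\mu_\pm .$$

This is the classical extinction recursion of a nearly critical branching process. We have $1/(1-e^{-q})=1/q+\frac12+O(q)$, with a nonnegative remainder. Hence $q_k\le2/k$, and for $\kappa k\to\infty$

$$\frac{\mu^k}{q_k}=1+\sum_{i=1}^{k-1}\mu^i\Big(\frac12+O(1/i)\Big)=\frac{1+o(1)}{2\kappa}. \tag{37}$$

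Fix a real $x$, and let $t_1+k$ be the integer part of $[\ln(16\lambda^{3/2})+x]/\kappa$. By (34), $\kappa k=\ln(8\alpha\lambda^{3/2})+x+o(1)$, which tends to infinity and is $O(\ln\lambda)$. Since $\alpha\ln\lambda\to0$, we have $\mu_\pm^k=e^{-\kappa k}(1+o(1))$. By (35), $2\kappa B_{t_1}=8\alpha\lambda^{3/2}(1+o(1))$. It follows that $q_kB_{t_1}\to e^{-x}$ for both signs.

Since $\lambda^{3/2}=n_c\sqrt a\,N\delta^{3/2}$, we have proved the Gumbel law

$$\boxed{\ \mathrm{Prob}\Big(2\sqrt{a\delta}\;T-\ln\big(16\,n_c\sqrt a\,N\delta^{3/2}\big)\le x\Big)\to\exp(-e^{-x}).\ } \tag{38}$$

The Gumbel distribution has mean $\gamma$. The branching calculation thus agrees with (32), which was derived independently from the Airy formula, down to the additive constant.

For the uniform distribution, with $\varepsilon=\sigma_N-\sigma$, and for the Weibull distribution, (38) reads respectively

$$T=\frac{\ln(64N\varepsilon^{3/2})+G}{4\sqrt\varepsilon},\qquad T=\frac{\ln\big(8\sqrt{10}\,e^{-1/5}N\delta^{3/2}\big)+G}{\sqrt{10\,\delta}}, \tag{39}$$

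where $G$ converges in distribution to a standard Gumbel variable.

## V. Concluding remarks

We have determined the relaxation time of a large random bundle at every relative distance $\delta\ll(\ln N)^{-2}$ from its strength. Inside the critical window the limit law is (22), with the means (25) and (30). Outside the window the laws are (29) and (38).

These results settle the disagreement between [2] and [3] about the subcritical logarithm. There is no separate factor $\ln N$, and the data collapse of [3] is asymptotically exact. There is nevertheless a logarithm, of the scaling variable $N\delta^{3/2}$, so the pure power law proposed in [3] does not hold on this side.

The argument of the logarithm also differs from that in (3). The averaged recursion runs until about one fiber breaks per step. The actual cascade dies out by chance once about $1/\kappa$ fibers break per step. For $\varepsilon=N^{-b}$ with $0<b<\frac23$, the estimate (3) is therefore too large by the factor $(1-b)/(1-3b/2)$, even when $\varepsilon$ is measured from $\sigma_N$.

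Because (27) allows $\delta$ to depend on $\sigma_N$, the results also apply to a load chosen without knowledge of the sample. Take $\sigma=\sigma_c$, where (3) gives no finite answer. We have $\ln(\sigma_N/\sigma_c)=\ln X(s_c)+hM_N$. This is asymptotically $Y\sqrt{(1-n_c)/(Nn_c)}$ with $Y$ standard normal, as in [7]. So (27) holds with probability as close to one as we wish, for $\delta_0$ a small multiple of $N^{-1/2}$ and $C$ large. Equations (29) and (38) then give, to leading order in probability,

$$T\sim\left(\frac{Nn_c}{a^2(1-n_c)Y^2}\right)^{1/4}\times\begin{cases}\pi,&Y<0\quad\text{(collapse)},\\[2pt] \frac18\ln N,&Y>0\quad\text{(survival)}.\end{cases} \tag{40}$$

The exponent $1/4$ has been obtained heuristically for interdependent networks [15].

All the results are limits for $N\to\infty$. We have not estimated rates of convergence, and we have not treated loads at a fixed distance from $\sigma_c$ or load curves with a degenerate maximum.
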